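\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Isospectrum without KAM]{Isospectrum of non-self-adjoint almost-periodic
Schr\"odinger operators without KAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

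\begin{abstract}
Wang, You and Zhou proved by a KAM iteration that a small analytic almost-periodic
potential with Diophantine frequency and Fourier support in a cone does not change
the spectrum of the discrete Laplacian. We give a short proof by summing the Neumann
series of the resolvent, with one pigeonhole estimate for the small denominators.
The same estimate gives the Lyapunov exponent. The smallness condition turns out to
be independent of the cone.
\end{abstract}
\maketitle

\section{Introduction}

Let $H_0$ be the free Laplacian on $\ell^2(\Z)$, given by
$(H_0\psi)_l=\psi_{l+1}+\psi_{l-1}$. Its spectrum is $[-2,2]$, and every nonzero real
potential changes this spectrum \cite{KS}. Complex potentials behave differently.
For the Hill operator, Gasymov \cite{Gas} found that a periodic potential with only
positive Fourier modes leaves the spectrum $[0,\infty)$ intact. This paper is about
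the almost-periodic counterpart of his phenomenon.

\subsection{Isospectrum}
Let $d\in\mathbb N^+\cup\{\infty\}$ and $\T=\R/2\pi\Z$. For $v:\T^d\to\C$ and
$\alpha,x\in\T^d$, consider
\begin{equation}\label{op}
 (H_{\lambda v,\alpha,x}\psi)_l=\psi_{l+1}+\psi_{l-1}+\lambda v(x+l\alpha)\psi_l .
\end{equation}
The basic example is Sarnak's model $d=1$, $v(x)=\e^{\ii x}$. For irrational
$\alpha/2\pi$, its spectrum is $[-2,2]$ when $|\lambda|\le1$ and an ellipse when
$|\lambda|>1$ \cite{Sarnak,Boca,BF}. Sarnak also gave multi-frequency examples, and
long-range versions of his model were solved in \cite{WYZ2}. A general criterion was
found by Wang, You and Zhou \cite{WYZ}, whose setting we now recall.

Fix $\eta>0$. Coordinates are indexed by nonnegative integers $j$, and
$\langle j\rangle=\max\{1,j\}$. Let $\Z^d_*$ be the set of nonzero integer vectors
$\bk=(k_j)$ with finite support. For $h>0$ and
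$v(x)=\sum_\bk\widehat v_\bk\e^{\ii\langle\bk,x\rangle}$, put
\[
 |\bk|_\eta=\sum_j\langle j\rangle^\eta|k_j|,\qquad
 \|v\|_h=\sum_\bk|\widehat v_\bk|\,\e^{h|\bk|_\eta}.
\]

\begin{definition}[\cite{Bourgain}]
Let $\gamma\in(0,1)$ and $\tau>1$. We write $\alpha\in{\rm DC}^d_{\gamma,\tau}$
if\footnote{The arXiv version of \cite{WYZ} prints the distance to $\Z$ in this
definition. What is meant, and used in the proofs there, is the distance
$\|\cdot\|_\T$ modulo the period of $v$. Otherwise $\alpha=\pi/2$, which makes the
potential periodic, would be admitted.}
\begin{equation}\label{dc}
 \dist(\langle\bk,\alpha\rangle,2\pi\Z)\ge
 \gamma\prod_j\frac1{1+\langle j\rangle^\tau|k_j|^\tau},\qquad\forall\ \bk\in\Z^d_*.
\end{equation}
\end{definition}

For $r\in(0,1]$ and fixed weights $w_j>0$ with $\sum_jw_j=1$, the integer cone of
\cite{WYZ} is
\[
 \Gamma_r=\Big\{\bk\in\Z^d_*:\ [\![\bk]\!]\ge r|\bk|_\eta\Big\},\qquad
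 [\![\bk]\!]=\sum_j\langle j\rangle^\eta k_jw_j .
\]
If $\bk,\bk'\in\Gamma_r$, then $[\![\bk+\bk']\!]\ge r(|\bk|_\eta+|\bk'|_\eta)$, and the
right side is positive and at least $r|\bk+\bk'|_\eta$. So $\Gamma=\Gamma_r$ satisfies
\begin{equation}\label{semi}
 \Gamma\subset\Z^d_*,\qquad \Gamma+\Gamma\subset\Gamma .
\end{equation}
In particular, no nonempty sum of elements of $\Gamma$ vanishes. We need nothing else
about the cone.

\begin{theorem}\label{main}
Let $d\in\mathbb N^+\cup\{\infty\}$, $\eta>0$, $h>0$ and
$\alpha\in{\rm DC}^d_{\gamma,\tau}$. There is a constant $b=b(\eta,h,\gamma,\tau)$
with the following property. Suppose that $\Gamma$ satisfies \eqref{semi}, that
$v(x)=\sum_{\bk\in\Gamma}\widehat v_\bk\e^{\ii\langle\bk,x\rangle}$ with
$\|v\|_h<\infty$, and that $\lambda\in\C$ satisfies
\begin{equation}\label{small}
 |\lambda|\,\|v\|_h<\e^{-b}.
\end{equation}
Then the spectrum of $H_{\lambda v,\alpha,x}$ is $[-2,2]$ for every $x\in\T^d$.
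\end{theorem}

\begin{remark}
The case $\Gamma=\Gamma_r$, $\lambda\in\R$ is the main theorem of \cite{WYZ}
(Theorem~1.2 of the arXiv version). The threshold obtained there tends to zero with
$r$. Here it does not depend on $\Gamma$, which may be a whole open half-space.
\end{remark}

\subsection{Lyapunov exponent}
The Schr\"odinger cocycle of \eqref{op} and its Lyapunov exponent are
\[
 S(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix},\qquad
 L(E)=\lim_{N\to\infty}\frac1N\int_{\T^d}\log\|S_N(x)\|\,\mathrm dx,
\]
where $S_N(x)=S(x+(N-1)\alpha)\cdots S(x)$. Throughout, we write
\[
 E=\zeta+\zeta^{-1},\qquad|\zeta|\ge1 .
\]
The function $E\mapsto|\zeta|$ is continuous on $\C$ and equals $1$ exactly on
$[-2,2]$. Our estimate also recovers \cite[Theorem 1.4]{WYZ}, which says that $L$ is
the Lyapunov exponent of $H_0$.

\begin{theorem}\label{lyap}
In the setting of Theorem \ref{main}, $L(E)=\log|\zeta|$ for all $E\in\C$.
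\end{theorem}

\subsection{Methods and mechanism}
The only earlier proof known to us is that of \cite{WYZ}. It builds a KAM scheme for
$\mathrm{SL}(2,\C)$ cocycles, follows the cone through resonant and non-resonant
steps, treats elliptic, parabolic and hyperbolic energies, and returns to the
spectrum by a non-self-adjoint version of Johnson's theorem. That scheme also gives
reducibility results at energies in $[-2,2]$, which we do not reprove.

We work with the resolvent, and only at energies outside $[-2,2]$. A term of order
$n$ in its Neumann series corresponds to a path
$0,\ \bk_1,\ \bk_1+\bk_2,\dots$ with $n$ steps in $\Gamma$, and carries one
denominator for each point of the path. By \eqref{semi} the path never visits a point
twice, so the Diophantine condition prevents many denominators from being small
together. All but two of the linear factors of the denominators can then be estimated
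\emph{uniformly in $E$}. The remaining two affect the size of the resolvent but not
the radius of convergence. Hence there is no spectrum outside $[-2,2]$. For the
converse, we observe that the average of the translates of the resolvent is the free
resolvent, which blows up at every point of $[-2,2]$.

The ingredients have a long history. The principle that small denominators repel each
other, so that their products grow only exponentially, is due to Siegel
\cite{Siegel}, and Lemma \ref{siegel} is a lemma of his type. See \cite{CF,Eli} for
its use in perturbation series, where repeated denominators require cancellations.
Estimating products of the denominators $2\cos\theta-E$ on the Fourier side is
Sarnak's approach \cite{Sarnak}; our description of his work follows
\cite{WYZ,WYZ2}. The averaging is the usual conditional expectation of a rotation
$C^*$-algebra, and such algebras were applied to Sarnak's model by Boca \cite{Boca}.
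For Theorem \ref{lyap} we use series solutions in the manner of Gasymov \cite{Gas} and
subharmonicity as in \cite{CS}. The point of this paper is that these elementary
tools suffice for the full theorem, including $d=\infty$. No result from these papers
is used in the proofs.

\subsection{Organization of the paper}
Section \ref{s:pre} rewrites the Diophantine condition and fixes notation.
Section \ref{s:den} contains the estimate for products of small denominators.
Theorems \ref{main} and \ref{lyap} are deduced from it in Section \ref{s:app}.

\section{Preliminary}\label{s:pre}

\subsection{Diophantine frequencies}
The following kind of bound is well known, see \cite{MP}.

\begin{lemma}\label{dio}
Let $\alpha\in{\rm DC}^d_{\gamma,\tau}$ and $\beta=\frac2{2+\eta}\in(0,1)$. There is
$a=a(\eta,\gamma,\tau)>0$ such that
\begin{equation}\label{sub}
 |\e^{\ii\langle\bk,\alpha\rangle}-1|\ge2\exp\big(-a|\bk|_\eta^\beta\big),
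 \qquad\forall\ \bk\in\Z^d_*.
\end{equation}
\end{lemma}

\begin{proof}
Put $t=|\bk|_\eta\ge1$ and $J=t^{1/(1+\eta)}$. There are at most $J+1$ indices
$j\le J$, and at most $t/J^\eta=J$ indices $j>J$ with $k_j\ne0$. So $\bk$ has at most
$3J$ nonzero coordinates, and each satisfies $\langle j\rangle\le t^{1/\eta}$ and
$|k_j|\le t$. Since $|\e^{\ii s}-1|\ge\frac2\pi\dist(s,2\pi\Z)$, condition \eqref{dc}
gives
\[
 -\log\frac{|\e^{\ii\langle\bk,\alpha\rangle}-1|}2
 \le\log\frac\pi\gamma+3t^{\frac1{1+\eta}}\log\big(2t^{\tau(1+1/\eta)}\big).
\]
As $\beta>\frac1{1+\eta}$, the right side is at most $at^\beta$ for all $t\ge1$ if $a$
is large.
\end{proof}

The constant in Theorem \ref{main} will be
\begin{equation}\label{b}
 b=\sup_{s\ge0}\Big(\frac{2a}{1-\beta}\,s^\beta-hs\Big)<\infty .
\end{equation}

\subsection{Paths}
For $n\ge1$, a path $\bK=(\bk_1,\dots,\bk_n)\in\Gamma^n$ and $0\le p\le n$, set
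\[
 \bs_p=\bk_1+\dots+\bk_p,\qquad
 t_p=|\bk_1|_\eta+\dots+|\bk_p|_\eta,\qquad
 z_p=\e^{\ii\langle\bs_p,\alpha\rangle},
\]
so that $\bs_0=0$, $t_0=0$ and $z_0=1$. With
$\widehat v_\bK=\widehat v_{\bk_1}\cdots\widehat v_{\bk_n}$, the definition of
$\|v\|_h$ and \eqref{small} give
\begin{equation}\label{sum}
 \sum_{n\ge1}|\lambda|^n\sum_{\bK\in\Gamma^n}|\widehat v_\bK|\,\e^{bn+ht_n}
 =\sum_{n\ge1}\big(\e^b|\lambda|\,\|v\|_h\big)^n<\infty .
\end{equation}

\section{Products of small denominators}\label{s:den}

\begin{lemma}\label{siegel}
Let $\bK\in\Gamma^n$ and $w\in\C$. Arrange the numbers $|z_p-w|$, $0\le p\le n$, as
$\delta_0\le\delta_1\le\dots\le\delta_n$. Then
\begin{equation}\label{key}
 \delta_1\cdots\delta_n\ge\e^{-(bn+ht_n)/2}.
\end{equation}
In particular, since $\delta_0\ge\big||w|-1\big|$,
\begin{equation}\label{key2}
 \prod_{p=0}^n|z_p-w|\ge\big||w|-1\big|\,\e^{-(bn+ht_n)/2}.
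\end{equation}
\end{lemma}

\begin{proof}
Fix $1\le m\le n$. At least $m+1$ indices $p$ satisfy $|z_p-w|\le\delta_m$. The
corresponding numbers $t_p$ lie in $[0,t_n]$, so two of these indices, $p<q$, satisfy
$t_q-t_p\le t_n/m$. The vector $\bk=\bk_{p+1}+\dots+\bk_q$ is nonzero by \eqref{semi},
and $|\bk|_\eta\le t_q-t_p\le t_n/m$. By \eqref{sub},
\[
 2\delta_m\ge|z_q-z_p|=|\e^{\ii\langle\bk,\alpha\rangle}-1|
 \ge2\exp\big(-a(t_n/m)^\beta\big).
\]
Now use $\sum_{m=1}^nm^{-\beta}\le n^{1-\beta}/(1-\beta)$, and then \eqref{b} with
$s=t_n/n$:
\[
 -2\sum_{m=1}^n\log\delta_m\le n\cdot\frac{2a}{1-\beta}\Big(\frac{t_n}n\Big)^\beta
 \le bn+ht_n .\qedhere
\]
\end{proof}

\section{Applications to Schr\"odinger operators}\label{s:app}

\subsection{Proof of Theorem \ref{main}}
Fix $x$, and let $U_\bk$ be the unitary operator of multiplication by the sequence
$(\e^{\ii\langle\bk,x+l\alpha\rangle})_{l\in\Z}$. Then
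$H:=H_{\lambda v,\alpha,x}=H_0+\lambda V$ with
$V=\sum_{\bk\in\Gamma}\widehat v_\bk U_\bk$. Let $E\notin[-2,2]$, so that $|\zeta|>1$,
and put
\[
 G=(H_0-E)^{-1},\qquad W_\bK=GU_{\bk_n}G\cdots U_{\bk_1}G\quad(\bK\in\Gamma^n).
\]
The Neumann series of the resolvent is
\begin{equation}\label{neu}
 R=\sum_{n\ge0}(-\lambda)^nG(VG)^n
 =G+\sum_{n\ge1}(-\lambda)^n\sum_{\bK\in\Gamma^n}\widehat v_\bK W_\bK .
\end{equation}

\medskip\noindent\textbf{Step 1: The spectrum is contained in $[-2,2]$.}
Since $U_{\bk_p}=U_{\bs_p}U_{\bs_{p-1}}^{-1}$, we have
\[
 W_\bK=U_{\bs_n}\,(U_{\bs_n}^{-1}GU_{\bs_n})\cdots(U_{\bs_0}^{-1}GU_{\bs_0}).
\]
The Fourier transform $\psi\mapsto\sum_l\psi_l\e^{-\ii l\theta}$ turns
$U_{\bs_p}^{-1}GU_{\bs_p}$ into multiplication by the reciprocal of
$2\cos(\theta+\langle\bs_p,\alpha\rangle)-E$. Moreover,
\[
 \big|2\cos(\theta+\langle\bs_p,\alpha\rangle)-E\big|
 =|z_p-\zeta\e^{-\ii\theta}|\,|z_p-\zeta^{-1}\e^{-\ii\theta}| .
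\]
Applying \eqref{key2} with $w=\zeta\e^{-\ii\theta}$ and with
$w=\zeta^{-1}\e^{-\ii\theta}$, we obtain
\[
 \|W_\bK\|=\sup_\theta\prod_{p=0}^n
 \big|2\cos(\theta+\langle\bs_p,\alpha\rangle)-E\big|^{-1}
 \le\frac{\e^{bn+ht_n}}{(|\zeta|-1)(1-|\zeta|^{-1})}.
\]
By \eqref{sum}, both series in \eqref{neu} converge absolutely in operator norm.
Multiplying the first by $H-E=G^{-1}+\lambda V$ on either side gives a telescoping
series whose sum is the identity. Thus $H-E$ is invertible, with inverse $R$.

\medskip\noindent\textbf{Step 2: The spectrum contains $[-2,2]$.}
Let $T$ be the shift, $(T\psi)_l=\psi_{l+1}$. It commutes with $G$, and
$TU_\bk T^{-1}=\e^{\ii\langle\bk,\alpha\rangle}U_\bk$. Hence
$TW_\bK T^{-1}=z_nW_\bK$, where $z_n\ne1$ by \eqref{semi} and \eqref{sub}. The
averages $\frac1N\sum_{m=1}^Nz_n^m$ are bounded by $1$ and tend to $0$, so dominated
convergence in \eqref{neu} gives
\[
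 \lim_{N\to\infty}\frac1N\sum_{m=1}^NT^mRT^{-m}=G
\]
in operator norm. Since $T$ is unitary, it follows that
\[
 \|(H-E)^{-1}\|\ge\|G\|=\frac1{\dist(E,[-2,2])},\qquad\forall\ E\notin[-2,2].
\]
So the resolvent of $H$ is unbounded near every point of $[-2,2]$, and every such
point belongs to the spectrum.\qed

\subsection{Proof of Theorem \ref{lyap}}
We treat the energies outside $[-2,2]$ first.

\medskip\noindent\textbf{Case 1: $E\in\C\setminus[-2,2]$.}
For $\mu\in\{\zeta,\zeta^{-1}\}$, the operator
\[
 (\mathcal L_\mu u)(x)=\mu u(x+\alpha)+\mu^{-1}u(x-\alpha)-Eu(x)
\]
multiplies $\e^{\ii\langle\bk,x\rangle}$ by $D_\mu(\e^{\ii\langle\bk,\alpha\rangle})$,
where $D_\mu(z)=(z-1)(\mu-\mu^{-1}z^{-1})$. On the unit circle,
$|D_\mu(z)|=|\zeta|\,|z-1|\,|z-w_\mu|$ with $w_\zeta=\zeta^{-2}$ and
$w_{1/\zeta}=\overline\zeta{}^{\,-2}$. Apply \eqref{key} with $w=1$, where the omitted
factor is $\delta_0=|z_0-1|=0$, and apply \eqref{key2} with $w=w_\mu$, where
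$|z_0-w_\mu|\le2$. This gives
\[
 \prod_{p=1}^n|D_\mu(z_p)|\ge\frac{1-|\zeta|^{-2}}2\,\e^{-(bn+ht_n)} .
\]
By \eqref{sum}, the series
\[
 u_\mu(x)=1+\sum_{n\ge1}(-\lambda)^n\sum_{\bK\in\Gamma^n}
 \frac{\widehat v_\bK\,\e^{\ii\langle\bs_n,x\rangle}}{D_\mu(z_1)\cdots D_\mu(z_n)}
\]
converges absolutely and uniformly. The operator $\mathcal L_\mu$ annihilates
constants, and sends the term of order $n\ge1$ to $-\lambda v$ times the term of order
$n-1$. Therefore $\mathcal L_\mu u_\mu+\lambda vu_\mu=0$. In matrix form,
\[
 S(x)B(x)=B(x+\alpha)\diag(\zeta,\zeta^{-1}),\qquad
 B(x)=\begin{pmatrix}u_\zeta(x)&u_{1/\zeta}(x)\\
 \zeta^{-1}u_\zeta(x-\alpha)&\zeta u_{1/\zeta}(x-\alpha)\end{pmatrix}.
\]
Thus $\det B(x+\alpha)=\det B(x)$, and by \eqref{sub} only the constant term of the
Fourier series of $\det B$ can be nonzero. By \eqref{semi} this term is
$\zeta-\zeta^{-1}\ne0$. Hence $B$ and $B^{-1}$ are bounded, and
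$S_N(x)=B(x+N\alpha)\diag(\zeta^N,\zeta^{-N})B(x)^{-1}$ shows that
$L(E)=\log|\zeta|$.

\medskip\noindent\textbf{Case 2: $E\in[-2,2]$.}
The functions $E\mapsto\frac1N\int\log\|S_N(x)\|\,\mathrm dx$ are subharmonic,
nonnegative, and locally bounded uniformly in $N$. Their sub-mean value inequality
passes to the limit by dominated convergence, so for every $\epsilon>0$,
\[
 0\le L(E)\le\frac1{2\pi}\int_0^{2\pi}L(E+\epsilon\e^{\ii\varphi})\,\mathrm d\varphi .
\]
The circle meets $[-2,2]$ in at most two points. By Case 1 and the continuity of
$|\zeta|$, the right side tends to $0$ as $\epsilon\to0$. Hence
$L(E)=0=\log|\zeta|$.\qed

\begin{remark}
The frequency enters only through \eqref{sub}. For $d<\infty$, that bound also follows
from the standard condition
$\dist(\langle\bk,\alpha\rangle,2\pi\Z)\ge\gamma|\bk|^{-\tau'}$, so both theorems hold
for such $\alpha$ as well, as in \cite[Remark 1.2]{WYZ}.
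\end{remark}

\end{document}
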